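\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Dp}{\mathrm{D}_{+}}
\newcommand{\Tc}{\mathrm{T}_{\mathrm{c}}}
\newcommand{\CSBM}{\mathrm{CSBM}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\sign}{sign}

\title{A Short Proof of the Exact Recovery Threshold\\
for Correlated Stochastic Block Models}
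\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaudio, R\'acz, and Sridhar determined when two balanced communities can be
recovered exactly from two edge-correlated stochastic block models with
logarithmic degrees and an unknown vertex correspondence. We give a short,
self-contained proof of both halves of their theorem. Above the threshold, each
vertex is labeled by one vote. Because the $k$-core is monotone in the graph,
this vote can be analyzed by exposing the edges at that vertex last, and a
Chernoff bound then produces both conditions of the theorem. Below the
threshold, we find many vertices whose labels can be permuted without changing
either the observations or their likelihood.
\end{abstract}

\section{Introduction}

A second network on the same population can reveal communities that are not
identifiable from the first. If the vertex names in the two networks are
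unrelated, then the networks have to be aligned before they can be combined, and
in sparse networks some vertices cannot be aligned at all. Gaudio, R\'acz, and
Sridhar~\cite{GRS22} found the exact price of this obstruction for correlated
stochastic block models.

The purpose of this paper is to give a much simpler proof of their theorem, in
its full parameter range. The argument uses no prior result on community
recovery or graph matching. Its only outside tools are Stirling's formula and the
inequalities of Markov, Chebyshev, and Bernstein.

\subsection{Community recovery in correlated stochastic block models}

\textbf{The stochastic block model (SBM).}
Let $\sigma$ be uniform on $\{\pm1\}^n$, with communities
$V^{\pm}:=\{i\in[n]:\sigma_i=\pm1\}$. An SBM with labels $\sigma$ and edge
probabilities $(p,q)$ is a graph on $[n]$ in which, given $\sigma$, pairs are
joined independently, with probability $p$ inside a community and $q$ across
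communities~\cite{HLL83}. Throughout, $\alpha,\beta>0$ are constants and
\[
p:=\frac{\alpha\log n}{n},\qquad q:=\frac{\beta\log n}{n},\qquad
\Tc:=\frac{\alpha+\beta}{2},\qquad \Dp:=\Tc-\sqrt{\alpha\beta}.
\]

\textbf{Community recovery.}
An estimator $\wh\sigma$ recovers the communities exactly if
$\wh\sigma\in\{\sigma,-\sigma\}$, which we write as $\wh\sigma=\pm\sigma$. For
one SBM the threshold for this task is $\Dp=1$~\cite{ABH16,MNS16}.

\textbf{Correlated SBMs.}
Fix $s\in[0,1]$ and let $G$ be an SBM as above. Form $G_1$ and $G_2'$ by two
independent subsamplings of $G$, each retaining every edge independently with
probability $s$. Let $\pi$ be an independent uniform permutation of $[n]$, and
let $G_2:=\pi(G_2')$ be the graph obtained by renaming each vertex $i$ as
$\pi(i)$. We write $(G_1,G_2)\sim\CSBM(n,p,q,s)$; the model appears
in~\cite{OGE16}. An estimator knows $\alpha,\beta,s$ and observes only
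$(G_1,G_2)$.

\subsection{Results}

The following two statements are Theorems~1.1 and~1.2 of the arXiv version
of~\cite{GRS22}. Our contribution is their proofs.

\begin{theorem}\label{thm:yes}
Fix $\alpha,\beta>0$ and $s\in[0,1]$, and let $(G_1,G_2)\sim\CSBM(n,p,q,s)$. If
\begin{equation}\label{eq:yes}
(2s-s^2)\Dp>1\qquad\text{and}\qquad s^2\Tc+s(1-s)\Dp>1,
\end{equation}
then some estimator $\wh\sigma=\wh\sigma(G_1,G_2)$ satisfies
$\p(\wh\sigma=\pm\sigma)\to1$ as $n\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:no}
Fix $\alpha,\beta>0$ and $s\in[0,1]$, and let $(G_1,G_2)\sim\CSBM(n,p,q,s)$. If
\begin{equation}\label{eq:no}
(2s-s^2)\Dp<1\qquad\text{or}\qquad s^2\Tc+s(1-s)\Dp<1,
\end{equation}
then every estimator $\wh\sigma=\wh\sigma(G_1,G_2)$ satisfies
$\p(\wh\sigma=\pm\sigma)\to0$ as $n\to\infty$.
\end{theorem}

\subsection{Overview of the algorithm and proofs}

\paragraph{Recovery.}
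As in~\cite{GRS22}, we start with a $k$-core matching, which recovers $\pi$ on
the $k$-core of $G_1\cap G_2'$. The main difficulty is that this core depends on
the same edges that are later used for voting. In~\cite{GRS22} the dependence is
handled by finding the polynomial order of the number of unmatched vertices,
enlarging the unmatched set by a construction of {\L}uczak~\cite{Luczak91},
controlling the geometry of the errors of a preliminary labeling, and treating
three classes of vertices with three different votes.

We replace these steps with one observation. Delete the edges at a vertex $v$.
The core of what remains has $n-o(n)$ vertices, is independent of the deleted
edges given $\sigma$, and is \emph{contained in the original core}. So before
looking at the edges at $v$ we have a set $R_v$ of $n-o(n)$ vertices that are
certain to be matched and that carry correct preliminary labels. The other
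$o(n)$ vertices cost only a factor $n^{o(1)}$ in a Chernoff bound, whatever
their arrangement. If $v$ is matched, its vote uses all its edges to $R_v$ in
$G_1\cup G_2'$. If it is not, then fewer than $k$ of these edges are in
$G_1\cap G_2'$, which is itself unlikely. These two cases give the two exponents
in~\eqref{eq:yes}.

\paragraph{Impossibility.}
We realize the model as $G_1=C\cup X$ and $G_2'=C\cup Y$, where $C,X,Y$ are
independent given $\sigma$. Consider nonadjacent vertices that are isolated in
$C$ and have equally many $X$-neighbors in the two communities. Permuting their
labels, together with their partners in $G_2$, is an exact symmetry of the
problem. It is then enough to count such vertices, which comes down to a binomial
random variable. This replaces the posterior computation and the second moment
estimates of~\cite{GRS22}, and it covers both cases of~\eqref{eq:no}.

\subsection{Related work}

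\textbf{Correlated SBMs.}
R\'acz and Sridhar~\cite{RS21} proved Theorem~\ref{thm:yes} when $s^2\Tc>1$, where
$\pi$ can be recovered completely, as well as the first case of
Theorem~\ref{thm:no}. The remaining cases are due to~\cite{GRS22}. R\'acz and
Zhang~\cite{RZ24} extended the threshold to any fixed number of graphs, using
pairwise $k$-core matchings and several rounds of voting. These are the closest
works to ours, and we know of no other proof of the two theorems.

\textbf{Graph matching.}
The $k$-core estimator is due to Cullina, Kiyavash, Mittal, and
Poor~\cite{CKMP20}. Its correctness for block models is proved
in~\cite{GRS22,RS23}. Our Lemma~\ref{lem:match} is a version of that result with
a larger $k$, which allows a direct count; the step in which we keep a third of
the pairs corresponds to the three-coloring in~\cite{GRS22}. Ameen and
Hajek~\cite{AH24} show that a vertex of large constant degree is very likely to
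lie in the core, a fact related to our treatment of unmatched vertices. Isolated
vertices of the intersection graph are a known obstruction to
matching~\cite{CK16}, and the idea of revealing the labels of $G_2$ in the
converse comes from~\cite{GRS22}.

\textbf{Community recovery in one SBM.}
Leave-one-out preliminary labelings, followed by a vote and an alignment of signs,
are the method of Gao, Ma, Zhang, and Zhou~\cite{GMZZ17}; see also~\cite{MNS16}.
We apply the same deletion to the core, where monotonicity means that only one
matching has to be computed. Obtaining a rough labeling from uniform concentration
of cuts is standard (see, e.g.,~\cite{GV16}). Restricting the converse to a small
set of vertices spanning few edges is a device of Abbe, Bandeira, and
Hall~\cite{ABH16}. The graphs $C,X,Y$ are a Bernoulli analogue of the classical
construction of correlated Poisson variables from a shared summand.

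\subsection{Discussion}

Like~\cite{GRS22}, we leave open the critical cases between~\eqref{eq:yes}
and~\eqref{eq:no}, and our estimator does not run in polynomial time. Chai and
R\'acz~\cite{CR24} give an efficient algorithm in the part of the recovery region
where $s^2\Tc>1$ and $s^2$ exceeds Otter's constant.

\subsection{Notation}

We identify a graph $J$ on $[n]$ with its edge set and write $J_{ij}$ for the
indicator of $\{i,j\}\in J$, with $J_{ii}=0$. The graph $J^v$ is $J$ with all
edges at $v$ deleted. Put
\[
H:=G_1\cup G_2',\qquad I:=G_1\cap G_2',\qquad \rho:=\max\{p,q\}.
\]
We take $k=19$, and write $\core(J)$ for the largest vertex set, possibly empty,
in which every vertex has at least $19$ $J$-neighbors inside the set. It contains
every set with this property, so it can only grow when edges are added. It is also
what remains after repeatedly removing vertices of current degree at most $18$.
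In particular, at most $18n$ edges of $J$ have an endpoint outside $\core(J)$.

Throughout, $n$ is large, and ``with high probability'' means with probability
$1-o(1)$. Implied constants depend only on the fixed parameters, and all error
terms are uniform over vertices.

\subsection{Organization}

Section~\ref{sec:alg} defines the estimator.
Sections~\ref{sec:prelim}--\ref{sec:label} analyze it and prove
Theorem~\ref{thm:yes}. Section~\ref{sec:no}, which can be read independently,
proves Theorem~\ref{thm:no}.

\section{The recovery algorithm}\label{sec:alg}

In Sections~\ref{sec:alg}--\ref{sec:label} we assume~\eqref{eq:yes}. Then $s>0$
and $\alpha\ne\beta$, so
\[
t:=\tfrac12\log(\alpha/\beta)
\]
is nonzero and has the sign of $p-q$.

\begin{definition}
A \emph{core matching} is an injection $\mu:L\to[n]$, with $L\subseteq[n]$, such
that every $i\in L$ has at least $19$ vertices $j\in L$ with $\{i,j\}\in G_1$ and
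$\{\mu(i),\mu(j)\}\in G_2$.
\end{definition}

\begin{algorithm}[H]
\caption{Community recovery from $(G_1,G_2)$}\label{alg}
\begin{algorithmic}[1]
\State Find a core matching $\mu:L\to[n]$ with $|L|$ as large as possible. Let
$\wh H$ consist of the edges of $G_1$ and all pairs $\{i,j\}\subseteq L$ with
$\{\mu(i),\mu(j)\}\in G_2$.
\State For each $v\in[n]$, let $x^v\in\{\pm1\}^n$ be the lexicographically first
maximizer of
\[
Q_v(x):=t\sum_{i<j}\Big((G_1^v)_{ij}-\frac{s(p+q)}{2}\Big)x_ix_j .
\]
\State For each $v\in[n]$, choose $y^v\in\{x^v,-x^v\}$ with
$\langle y^v,x^1\rangle\ge0$, and output
\[
\wh\sigma_v:=\sign\Big(t\sum_{u}\wh H_{uv}\,y^v_u\Big),
\qquad\text{where }\sign(0):=1.
\]
\end{algorithmic}
\end{algorithm}

\section{Preliminary results}\label{sec:prelim}

Bernstein's inequality says that a sum of independent centered random variables,
bounded by $1$ in absolute value and with total variance at most $\kappa$, exceeds
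$\lambda$ in absolute value with probability at most
$2\exp(-\lambda^2/(2\kappa+2\lambda/3))$. We use it once.

\begin{lemma}\label{lem:cuts}
With high probability, for all $J\in\{G_1,I\}$, $v\in[n]$, and
$x\in\{\pm1\}^n$,
\[
\Big|\sum_{i<j}\big((J^v)_{ij}-\E[J_{ij}\mid\sigma]\big)x_ix_j\Big|
\le 2n\log^{2/3}n .
\]
\end{lemma}

\begin{proof}
Condition on $\sigma$, fix $J$ and $x$, and consider the sum with $J$ in place of
$J^v$. Its terms are independent and centered, with total variance at most
$n^2\rho=O(n\log n)$. It therefore exceeds $n\log^{2/3}n$ in absolute value with
probability $\exp(-\Omega(n\log^{1/3}n))=o(2^{-n})$. Take a union bound over $J$
and $x$. Deleting the edges at any one vertex changes the sum by less than $n$.
\end{proof}

\section{Analysis of the \texorpdfstring{$k$}{k}-core estimator}\label{sec:core}

Let $M:=\core(I)$, and let $H^*$ consist of the edges of $G_1$ and those edges of
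$G_2'$ that lie inside $M$.

\begin{lemma}\label{lem:match}
With high probability, every core matching is a restriction of $\pi$, and
consequently $\wh H=H^*$.
\end{lemma}

\begin{proof}
Let $\mu:L\to[n]$ be a core matching. Put $\nu:=\pi^{-1}\circ\mu$ and
$W:=\{i\in L:\nu(i)\ne i\}$, and suppose that $d:=|W|\ge1$. At least $19d/2$ pairs
$e\subseteq L$ meet $W$ and have both $e\in G$ and $\nu(e)\in G$. If such a pair
satisfies $\nu(e)=e$, then $\nu$ transposes its two endpoints, so there are at
most $d/2$ of this kind. Discarding them leaves at least $9d$ pairs.

Since $\nu$ is injective, for each remaining $e$ there are at most two others $e'$
for which $\{e',\nu(e')\}$ meets $\{e,\nu(e)\}$: one with $e'=\nu(e)$ and one with
$\nu(e')=e$. We can thus greedily select $e_1,\dots,e_{3d}$, all meeting $W$, such
that the $6d$ pairs $e_i,\nu(e_i)$ are distinct edges of $G$.

Because $\nu$ fixes $L\setminus W$, these $6d$ pairs are determined by $W$, the
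restriction $\nu|_W$, and the set $\{e_1,\dots,e_{3d}\}$. The number of choices
for this data is at most $n^{2d}\binom{dn}{3d}\le n^{5d}$, where we used
$\binom Nm\le(3N/m)^m$. Any $6d$ distinct pairs all lie in $G$ with probability at
most $\rho^{6d}$. Hence an incorrect core matching exists with probability at most
\[
\sum_{d\ge1}(n^5\rho^6)^d=O\Big(\frac{\log^6n}{n}\Big)=o(1).
\]
Finally, the largest restriction of $\pi$ that is a core matching is $\pi|_M$.
\end{proof}

\section{Labeling the vertices}\label{sec:label}

Let $\wt x^v:=x^v$ if $\langle x^v,\sigma\rangle\ge0$, and $\wt x^v:=-x^v$
otherwise. Define the set
\[
R_v:=\{u\in\core(I^v):\wt x^v_u=\sigma_u\},
\]
and let $\cE_v$ be the event that $R_v$ contains at least $n/2-n/\log^{1/4}n$
vertices of each community. Both are determined by $\sigma$ and the edges not
incident to $v$. Also $v\notin R_v$, since $v$ is isolated in $I^v$.

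\subsection{Almost all vertices are reliable}

\begin{lemma}\label{lem:reliable}
With high probability, $\cE_v$ holds for every $v\in[n]$.
\end{lemma}

\begin{proof}
With high probability, $|V^\pm|=n/2+O(n^{2/3})$ and the conclusion of
Lemma~\ref{lem:cuts} holds. Assume both and fix $v$. It suffices to show that each
of the two requirements in the definition of $R_v$ excludes $O(n/\log^{1/3}n)$
vertices.

For $i\neq j$ we have
$\E[(G_1)_{ij}\mid\sigma]=\frac{s(p+q)}2+\frac{s(p-q)}2\sigma_i\sigma_j$. So,
uniformly in $x$,
\[
Q_v(x)=\frac{st(p-q)}{4}\big(\langle x,\sigma\rangle^2-n\big)+O(n\log^{2/3}n).
\]
The coefficient is positive and of order $(\log n)/n$. Thus
$Q_v(x^v)\ge Q_v(\sigma)$ gives
$n^2-\langle x^v,\sigma\rangle^2=O(n^2/\log^{1/3}n)$, and $\wt x^v$ differs from
$\sigma$ in $O(n/\log^{1/3}n)$ places.

Next let $S$ be a set of at most $n/2$ vertices outside $\core(I^v)$, and let $x$
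be $1$ on $S$ and $-1$ elsewhere. At most $18n$ edges of $I^v$ leave $S$. Applying
Lemma~\ref{lem:cuts} to $x$ and to the all-ones vector, we get
\[
18n\ \ge\ \frac12\sum_{i<j}(I^v)_{ij}(1-x_ix_j)
\ \ge\ s^2\min\{p,q\}\,|S|\,\frac n2-2n\log^{2/3}n .
\]
Hence $|S|=O(n/\log^{1/3}n)$. This rules out $|S|=\lfloor n/2\rfloor$, so we may
take $S$ to be the whole complement of $\core(I^v)$.
\end{proof}

\subsection{The vote at a single vertex}

Let $\cB_v$ be the event that $t\sigma_v\sum_uH^*_{uv}\wt x^v_u\le0$.

\begin{lemma}\label{lem:vote}
For every $v\in[n]$,
\[
\p(\cB_v\cap\cE_v)\le n^{-(2s-s^2)\Dp+o(1)}+n^{-s^2\Tc-s(1-s)\Dp+o(1)}.
\]
\end{lemma}

\begin{proof}
Condition on $\sigma$, $G^v$, $G_1^v$, and $(G_2')^v$, and suppose that $\cE_v$
holds. All probabilities and expectations below are conditional. The set $R:=R_v$
is now fixed, while the triples $(G_{uv},(G_1)_{uv},(G_2')_{uv})$, $u\ne v$, are
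still independent and have their original laws given $\sigma$.

Let $r_u\in\{p,q\}$ be the probability that $G_{uv}=1$, and put
$w_u:=e^{-t\sigma_u\sigma_v}$. The choice of $t$ makes $r_uw_u=\sqrt{pq}$ for
every $u\neq v$. As $R$ has $(1/2+o(1))n$ vertices in each community,
\begin{equation}\label{eq:sums}
\sum_{u\in R}r_u=(\Tc+o(1))\log n,\qquad
\sum_{u\in R}r_uw_u=(\Tc-\Dp+o(1))\log n .
\end{equation}
Let $N$ be the number of $G$-neighbors of $v$ outside $R$. It is independent of
the edges from $v$ to $R$, and
\[
\E\,e^{|t|N}\le\exp\big((n-|R|)\rho e^{|t|}\big)=n^{o(1)}.
\]
Since $H^*\subseteq G$ and $\wt x^v=\sigma$ on $R$,
\begin{equation}\label{eq:chernoff}
\one(\cB_v)\le\exp\Big(-t\sigma_v\sum_uH^*_{uv}\wt x^v_u\Big)
\le e^{|t|N}\prod_{u\in R}w_u^{H^*_{uv}}.
\end{equation}

\emph{Matched vertices.} By monotonicity, $R\subseteq\core(I^v)\subseteq M$. So if
$v\in M$, then $H^*_{uv}=H_{uv}$ for all $u\in R$. By~\eqref{eq:chernoff},
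independence, the inequality $1+y\le e^y$, and~\eqref{eq:sums},
\begin{align*}
\p(\cB_v,\ v\in M)
&\le\E\Big[e^{|t|N}\prod_{u\in R}w_u^{H_{uv}}\Big]\\
&\le n^{o(1)}\exp\Big((2s-s^2)\sum_{u\in R}r_u(w_u-1)\Big)
=n^{-(2s-s^2)\Dp+o(1)}.
\end{align*}

\emph{Unmatched vertices.} If $v\notin M$, then $H^*_{uv}=(G_1)_{uv}$ for all $u$.
Moreover $\sum_{u\in R}I_{uv}\le18$, since otherwise $\core(I^v)\cup\{v\}$ would
induce a subgraph of $I$ with minimum degree at least $19$, placing $v$ in $M$.
With $z:=1/\log n$, it follows that $z^{-18}\prod_{u\in R}z^{I_{uv}}\ge1$. We
multiply~\eqref{eq:chernoff} by this factor. The pair $\{u,v\}$ lies in
$G_1\setminus I$ with probability $s(1-s)r_u$ and in $I$ with probability
$s^2r_u$, so
\begin{align*}
\p(\cB_v,\ v\notin M)
&\le z^{-18}\,\E\Big[e^{|t|N}\prod_{u\in R}w_u^{(G_1)_{uv}}z^{I_{uv}}\Big]\\
&\le n^{o(1)}\exp\Big(s(1-s)\sum_{u\in R}r_u(w_u-1)
   +s^2\sum_{u\in R}r_u(zw_u-1)\Big)\\
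&=n^{-s(1-s)\Dp-s^2\Tc+o(1)}.
\end{align*}
Both bounds are uniform over the conditioning, and we add them and average.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:yes}}

By~\eqref{eq:yes} and Lemma~\ref{lem:vote}, $\sum_v\p(\cB_v\cap\cE_v)=o(1)$.
Together with Lemmas~\ref{lem:match} and~\ref{lem:reliable}, this shows that with
high probability $\wh H=H^*$, every $\cE_v$ holds, and no $\cB_v$ holds. On this
event each $\wt x^v$ differs from $\sigma$ in $o(n)$ places, so
$\langle\wt x^v,\wt x^1\rangle>0$. Writing $x^1=\varepsilon\wt x^1$ with
$\varepsilon\in\{\pm1\}$, we get $y^v=\varepsilon\wt x^v$ for all $v$. Since
$\cB_v$ fails, Algorithm~\ref{alg} outputs $\wh\sigma_v=\varepsilon\sigma_v$ for
all $v$. \qed

\section{Impossibility of exact community recovery}\label{sec:no}

Both cases of Theorem~\ref{thm:no} reduce to the following statement.

\begin{proposition}\label{prop:genie}
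Fix $a,b\ge0$ with $a\Tc+b\Dp<1$. Given $\sigma$, let $C$ and $X$ be independent
SBMs with labels $\sigma$. Suppose that the edge probabilities of $C$ are $ap$ and
$aq$, and those of $X$ are $bp$ and $bq$, each up to a factor $1+o(1)$. Let $\pi$
be an independent uniform permutation. Then any estimator that observes
\[
\Gamma:=\big(C,\ X,\ \pi(C),\ \sigma\circ\pi^{-1}\big),
\]
and may use independent randomness, outputs $\pm\sigma$ with probability $o(1)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:no}}

In each case we generate from $\Gamma$ a pair of graphs whose joint law with
$\sigma$ is that of $(G_1,G_2)$. Proposition~\ref{prop:genie} then applies to
every estimator based on $(G_1,G_2)$.

Suppose that $(2s-s^2)\Dp<1$. Take $(a,b)=(0,2s-s^2)$, with $C$ empty and $X=H$.
Given $H$ and $\sigma$, the edges of $H$ independently belong to $G_1$ only, to
$G_2'$ only, or to both, with probabilities proportional to $s(1-s)$, $s(1-s)$,
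and $s^2$. This rule does not involve $\sigma$. So we can sample $(G_1,G_2')$
from $X$ and apply a fresh uniform permutation to the second graph.

Suppose that $s^2\Tc+s(1-s)\Dp<1$. Take $(a,b)=(s^2,s(1-s))$, and for
$r\in\{p,q\}$ define
\[
f(r):=\frac{s^2r(1-r)}{1-(2s-s^2)r}=(1+o(1))ar,\qquad
g(r):=\frac{s(1-s)r}{1-sr}=(1+o(1))br .
\]
Given $\sigma$, let $C,X,Y$ be independent SBMs, where $C$ has edge probabilities
$(f(p),f(q))$ and both $X$ and $Y$ have edge probabilities $(g(p),g(q))$. Direct
calculation gives
\[
(1-f(r))(1-g(r))=1-sr,\qquad (1-f(r))(1-g(r))^2=1-(2s-s^2)r .
\]
The right-hand sides are the probabilities that a pair is absent from a specified
one of $G_1,G_2'$, and from both. They determine the joint law of the two edge
indicators. Hence, given $\sigma$, the pair $(C\cup X,C\cup Y)$ has the law of
$(G_1,G_2')$, and we may take
\[
G_1=C\cup X,\qquad G_2=\pi(C)\cup\pi(Y).
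\]
Given $(\sigma,\pi,C,X)$, the graph $\pi(Y)$ is an SBM with labels
$\sigma\circ\pi^{-1}$, so it can be sampled from $\Gamma$. \qed

\subsection{Tied vertices: Proof of Proposition~\ref{prop:genie}}

Let $m:=\lfloor n/\log^2n\rfloor$ and $U:=[m]$. Call $v\in U$ \emph{tied} if it is
isolated in $C$, has no $X$-neighbor in $U$, and has equally many $X$-neighbors in
$V^+$ and $V^-$. Let $Z$ be the set of tied vertices.

\begin{lemma}\label{lem:symmetry}
Any estimator as in Proposition~\ref{prop:genie} outputs $\pm\sigma$ with
probability at most $\E\big[\binom{|Z|}{|Z\cap V^+|}^{-1}\big]$.
\end{lemma}

\begin{proof}
By conditioning on its randomness, we may assume that the estimator is a function
of $\Gamma$. For an outcome $\omega=(\sigma,\pi,C,X)$ and a permutation $\tau$
fixing every vertex outside $Z$, put
$\omega^\tau:=(\sigma\circ\tau,\pi\circ\tau,C,X)$. Passing from $\omega$ to
$\omega^\tau$ preserves three things.
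\begin{itemize}
\item \emph{The set $Z$.} It depends only on $C$, $X$, and the labels outside $U$.
\item \emph{The observation $\Gamma$.} We have
$(\sigma\circ\tau)\circ(\pi\circ\tau)^{-1}=\sigma\circ\pi^{-1}$, and $\tau(C)=C$
because $\tau$ moves only isolated vertices of $C$.
\item \emph{The probability of the outcome.} The pair $(\sigma,\pi)$ is uniform.
The probability of a given graph under an SBM depends on the labels only through
the community sizes and the number of edges inside communities. The sizes do not
change. No edge of $C$ meets $Z$. In $X$, a tied vertex has no tied neighbor, and
exactly half of its edges lie inside its community whichever label it receives.
\end{itemize}
By the first point, the sets $\{\omega^\tau\}_\tau$ partition the outcomes.
Conditional on one such set, the estimator is constant, and $\sigma$ is uniform on
$\binom{|Z|}{|Z\cap V^+|}$ labelings. These labelings agree outside $U$, so no two
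are negatives of each other. At most one of them equals the estimate up to sign.
\end{proof}

\begin{lemma}\label{lem:many}
Both $|Z\cap V^+|$ and $|Z\cap V^-|$ tend to infinity in probability.
\end{lemma}

\begin{proof}
With high probability, each community has $(1/2+o(1))m$ vertices in $U$ and
$(1/2+o(1))n$ outside it. The expected number of edges of $C\cup X$ inside $U$ is
$O(m^2\rho)=o(m)$. So, by Markov's inequality, with high probability at least
$m/3$ vertices of each community in $U$ meet no such edge. Condition on $\sigma$
and on the edges of $C$ and $X$ inside $U$, and suppose that these properties
hold. The vertices just found are tied independently of one another, because this
now depends only on their own edges to $[n]\setminus U$.

Such a vertex has no $C$-edge to $[n]\setminus U$ with probability
$n^{-a\Tc+o(1)}$. Independently, its numbers of $X$-neighbors in its own community
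and in the other are independent binomials, each with $(1/2+o(1))n$ trials, and
with means
\[
\lambda_1=(b\alpha/2+o(1))\log n,\qquad \lambda_2=(b\beta/2+o(1))\log n .
\]
Suppose that $b>0$ and put $\ell:=\lfloor\frac b2\sqrt{\alpha\beta}\log n\rfloor$,
so that $\lambda_1\lambda_2=(1+o(1))\ell^2$. By Stirling's formula, both binomials
equal $\ell$ with probability
\[
(1+o(1))\prod_{i=1}^2\frac{e^{-\lambda_i}\lambda_i^\ell}{\ell!}
=e^{2\ell-\lambda_1-\lambda_2}\,n^{o(1)}=n^{-b\Dp+o(1)}.
\]
If $b=0$, both are zero with probability $1=n^{-b\Dp}$. In either case each of
$|Z\cap V^\pm|$ stochastically dominates a binomial random variable with mean
$n^{1-a\Tc-b\Dp+o(1)}$. This mean tends to infinity, and Chebyshev's inequality
finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:genie}]
When $Z$ meets both communities, $\binom{|Z|}{|Z\cap V^+|}\ge|Z|$. By
Lemma~\ref{lem:many} this binomial coefficient tends to infinity in probability.
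Its reciprocal is at most $1$, so the bound in Lemma~\ref{lem:symmetry} tends to
zero.
\end{proof}

\end{document}
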